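\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dsym}{D_{\rm sym}}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lop}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Zy}{\mathcal C}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\begin{document}
\title{The sharp pressure threshold for global regularity of the
three-dimensional quantum Navier--Stokes--Poisson system with
transported entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
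\maketitle

\begin{abstract}
We study the quantum Navier--Stokes--Poisson system on $\R^3$ with
far-field vacuum and a general pressure $p(\rho,S)$, where $S$ is a
transported entropy. We prove that cubic growth in the density is the
exact threshold for global regularity. If $0\le p\le C\rho^3$ for large
$\rho$, then smooth data of any size, without symmetry, give a unique
global smooth solution. The pressure need not be monotone, and the field
may be repulsive, attractive or absent. For every $\gamma>3$, on the
other hand, there are a smooth law with $p\asymp\rho^\gamma$ and
$\partial_\rho p\asymp\rho^{\gamma-1}$ and smooth data of finite mass
and energy whose density and velocity become infinite in finite time.
The first result is energy-critical, and the effective energy is not
monotone. We show that a concentrating solution would converge after
rescaling to a rigid motion, which a virial identity excludes. The second
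rests on a stratified form of Rayleigh's cavity collapse, and the
pressure law is built from the flow. The same construction applies to
other power-law viscosities in the energy-supercritical range. For
instance, it gives implosion in two dimensions with constant viscosities
for every growth exponent $\gamma>1$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We consider a viscous quantum fluid of finite mass which fills $\R^3$
and moves in its own field. For the pressure $\rho^\gamma$ with
$1\le\gamma\le3$, Huang and Zhou \cite{HZ} proved that data of any size
give global strong solutions. The energy is scale invariant at
$\gamma=3$, and one may ask whether this exponent limits the estimates or
the equations. We answer this question for pressures that depend on the
density and on a transported entropy. All such laws of at most cubic
growth that are nonnegative at high density give global smooth solutions,
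and every faster power growth permits an implosion.

The unknowns are the density $\rho$, the velocity $u$, the entropy $S$
and the potential $V$. They satisfy
\begin{subequations}\label{eq:model}
\begin{align}
 \rho_t+\Div(\rho u)&=0,\qquad S_t+u\cdot DS=0,\label{eq:transport}\\
 (\rho u)_t+\Div(\rho u\otimes u)+D\bigl(p(\rho,S)\bigr)
 &=\Div(2\rho\dsym u+\rho D^2\log\rho)-\rho DV,\label{eq:mom}\\
 -\Delta V&=q\rho,\qquad \lim_{|x|\to\infty}V(t,x)=0,\label{eq:poisson}
\end{align}
\end{subequations}
with $(\rho,u,S)|_{t=0}=(\rho_0,u_0,S_0)$. We write $D$ for the spatial
gradient and $\dsym u$ for the symmetric part of $Du$. The constant
$q\in\R$ is positive for a charged fluid and negative for a
self-gravitating one. We normalize $S$ to take values in $[0,1]$. It can
also be read as a mass fraction, in which case \eqref{eq:model} describes
two fluids with densities $\rho S$ and $\rho(1-S)$ and a common velocity.
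The system of \cite{HZ} is the case $p=\rho^\gamma$, $q>0$.

\subsection*{Main results}
Throughout the paper
\[
 g=D\log\rho,\qquad v=u+g,\qquad E=DV,\qquad \phi=\log(\rho/\rho_0),
\]
and $C_b^\infty$ is the space of smooth functions that are bounded
together with each derivative.

\begin{definition}[Smooth solution]\label{def:solution}
A pressure $p\in C^\infty((0,\infty)\times[0,1])$ is \emph{admissible} if
the function $\Theta(h,S)=\ee^{-h}p(\ee^h,S)$ belongs to
$C_b^\infty((-\infty,h_1]\times[0,1])$ for every $h_1\in\R$. Smooth data
are \emph{admissible} if
\begin{equation}\label{eq:data}
 0<\rho_0\in L^1(\R^3),\qquad
 g_0=D\log\rho_0,\ u_0,\ S_0\in C_b^\infty(\R^3),\qquad 0\le S_0\le1 .
\end{equation}
A solution of \eqref{eq:model} on $[0,T)$ is \emph{smooth} if
$\phi,u,S\in C_b^\infty([0,T']\times\R^3)$ for every $T'<T$.
\end{definition}

Admissibility places no restriction on $p$ as $\rho\to\infty$. With
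$L=\|g_0\|_\infty$, admissible data satisfy
\begin{equation}\label{eq:weight}
 \rho_0(y)\le\ee^{L|x-y|}\rho_0(x).
\end{equation}
Hence $\rho_0(x)\le C\int_{B_1(x)}\rho_0\to0$ as $|x|\to\infty$. The
density of a smooth solution is comparable to $\rho_0$ on compact time
intervals, so the vacuum at infinity persists.

\begin{theorem}\label{thm:global}
Let $q\in\R$ and let $p$ be admissible. Assume that for some constants
$\rho_*,C_*>0$
\begin{equation}\label{eq:cubic}
 0\le p(\rho,S)\le C_*\rho^3\qquad(\rho\ge\rho_*,\ 0\le S\le1).
\end{equation}
Then for all admissible data \eqref{eq:model} has a unique smooth
solution on $[0,\infty)$.
\end{theorem}

The theorem covers the ideal gas $p=\ee^S\rho^\gamma$ for
$1\le\gamma\le3$, as well as non-monotone laws. It assumes neither a sign
nor a growth bound for the derivatives of $p$. For $q<0$ it rules out
gravitational collapse, whatever the mass. Our second result shows that
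the exponent in \eqref{eq:cubic} cannot be increased, even for strictly
increasing pressures.

\begin{theorem}\label{thm:blowup}
Let $q\in\R$ and $\gamma>3$. Let
\begin{equation}\label{eq:rates}
 \frac1{\gamma-1}<\alpha<\frac6{5\gamma-3},\qquad
 \beta=1-\frac{\gamma-1}2\,\alpha .
\end{equation}
There are an admissible pressure satisfying
\begin{equation}\label{eq:law}
 p\asymp\rho^\gamma,\quad \partial_\rho p\asymp\rho^{\gamma-1}
 \quad\text{on }(0,\infty)\times[0,1],\qquad p(\rho,1)=\rho^\gamma,
\end{equation}
a time $T<\infty$, and radial admissible data whose smooth solution
exists on $[0,T)$ and satisfies
\begin{equation}\label{eq:implosion}
 \rho(t,x)\asymp\bigl(T-t+|x|^{1/\beta}\bigr)^{-\alpha}\quad(|x|\le1),
 \qquad \sup_{|x|\le1}|u(t,x)|\asymp(T-t)^{\beta-1}.
\end{equation}
\end{theorem}

The left endpoint in \eqref{eq:rates} is the parabolic rate
$\beta=1/2$. At the right endpoint the energy in the ball
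$|x|\le(T-t)^\beta$ would no longer tend to zero. The interval is
nonempty exactly when $\gamma>3$.

\begin{remark}\label{rem:scope}
The two theorems identify the threshold as a condition on the growth of
the pressure. The law in Theorem~\ref{thm:blowup} is constructed together
with the solution. It depends on $S$ in an essential way, and we do not
bound $\partial_Sp$ by $\rho^\gamma$. We make no claim about the single
law $p=\rho^\gamma$ with $\gamma>3$, or about the stability of the
implosion. In Theorem~\ref{thm:global} we work with smooth data and do not
discuss the Sobolev traces or the decay of $u$ obtained in \cite{HZ}.
\end{remark}

The proof of Theorem~\ref{thm:blowup} uses little about the viscous and
capillary stresses beyond their scaling. To state what it gives in
dimension $d$, replace \eqref{eq:mom} by
\begin{equation}\label{eq:general}
 \rho(u_t+u\cdot Du)+Dp=\Div(2\mu\dsym u+\lambda\Div u\,I)
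 +\rho D\bigl(\kappa\Delta\rho+\tfrac12\kappa'|D\rho|^2\bigr)-\rho E,
\end{equation}
where $\mu=\nu_1\rho^\delta$, $\lambda=\nu_2\rho^\delta$ and
$\kappa=\nu_3\rho^{2\delta-3}$ with real constants $\nu_i$. For radial
flows the field is $E=-qx|x|^{-d}\int_0^{|x|}\rho\,r^{d-1}dr$. Equation
\eqref{eq:mom} corresponds to $d=3$, $\delta=\nu_1=\nu_3=1$ and $\nu_2=0$.

\begin{theorem}\label{thm:general}
Let $d\in\{2,3\}$, $\gamma>d/2$ and $\delta\ge0$. Let $\alpha>0$ and
$\beta=1-(\gamma-1)\alpha/2$ satisfy
\begin{equation}\label{eq:exponents}
 1+\delta\alpha<\gamma\alpha<d\beta<2 .
\end{equation}
Such exponents exist whenever $(d-2)\gamma>d(2\delta-1)$.
Let $(\bar\rho,\bar u)$ be a radial $C^\infty$ solution of the continuity
equation and \eqref{eq:general} on $[0,T]\times\R^d$, with pressure
$\bar\rho^\gamma$, such that $\bar\rho>0$ and $\Div\bar u(T,0)<0$.
Then there are $\tau_0>0$, an admissible pressure satisfying
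\eqref{eq:law}, and a radial $C^\infty$ solution $(\rho,u,S)$ of
\eqref{eq:transport} and \eqref{eq:general} on $[T-\tau_0,T)\times\R^d$
which equals $(\bar\rho,\bar u,1)$ for $|x|\ge1$ and satisfies
\eqref{eq:implosion}.
\end{theorem}

The condition $(d-2)\gamma>d(2\delta-1)$ says that the energy is
supercritical. For $d=3$ it reads $\gamma>6\delta-3$. For $d=2$ it reads
$\delta<1/2$. In particular Theorem~\ref{thm:general} applies, for every
$\gamma>1$, to the two-dimensional Navier--Stokes equations with constant
viscosities and with no capillarity, field or vacuum.

\subsection*{Relation to earlier work}
The effective velocity $v$ was used by J\"ungel \cite{J} to construct weak
solutions of the quantum Navier--Stokes equations. Large strong solutions
in three dimensions with pressure $\rho^\gamma$ were obtained by Huang,
Meng and Zhang \cite{HMZ} on the torus for $\gamma<7/3$, by Huang, Gu and
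Lei \cite{HGL} in $\R^3$ for $\gamma<8/3$, and by Huang and Meng \cite{HM}
on the torus for $\gamma<11/4$. Gu, Huang and Lei \cite{GHL} allowed
vacuum at infinity. Huang and Zhou reached $\gamma=3$ with a repulsive
field, both for a positive background \cite{HZ2} and for far-field vacuum
\cite{HZ}. These proofs use the sign of $Dp\cdot D\rho$, which is lost
when $p$ depends on $S$ or is not monotone. From \cite{HZ} we take the
passage from the Fisher identity to $\int\|\rho\|_\infty^2\,dt$ and, as in
\cite{GHL}, the division by a fixed density profile. The moment estimate
in Lemma~\ref{lem:bounded} follows \cite{HZ2}.

Weak solutions of the Navier--Stokes equations with transported entropy
or with a two-fluid pressure were constructed in \cite{MMMNPZ,VWY,NP}.
For viscosity $\rho$, no capillarity and $p=\ee^S\rho^\gamma$, Gu and
Huang \cite{GH1} proved global regularity of radial flows in a
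three-dimensional ball for $1<\gamma<3$.

Smooth implosions for three-dimensional flows with constant viscosity are
due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}; see also
\cite{BCG}. Chen, Liu and Zhu \cite{CLZ} treated viscosities $\rho^\delta$
with small $\delta$, and Gu and Huang \cite{GH2} added capillarity for
certain $\delta<1/2$. These works perturb smooth isentropic Euler
profiles, which are too slow to overcome the viscosity when $\delta=1$.
Our flow is modelled instead on the collapse of a cavity described by
Rayleigh \cite{Rayleigh}. The idea of choosing the solution first and the
nonlinearity afterwards is due to Tao \cite{Tao1,Tao2}, who used it to
prove blow-up for defocusing wave and Schr\"odinger systems at
energy-supercritical powers.

\subsection*{Outline of the proof}
The physical energy bounds $\sqrt\rho$ in $L^\infty_tH^1$ and
$\sqrt\rho\,\dsym u$ in $L^2_{t,x}$. The balance for $v$ then controls
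$\int\|\rho\|_\infty^2\,dt$ in terms of $\iint\rho^5$. The two quantities
have the same scaling, and the estimate closes only if
$\int(\rho-K)_+^3\,dx$ stays small for some $K$
(Proposition~\ref{prop:conditional}).

Section~\ref{sec:concentration} proves this smallness by compactness and
rigidity, a scheme familiar from critical dispersive equations \cite{KM}.
The physical dissipation is finite and scale invariant, so it vanishes in
any limit of rescaled solutions. The limit therefore moves rigidly on each
component of its positivity set. The centrifugal force, the pressure and
the quantum stress all push such a component outward, and so none can
exist. Section~\ref{sec:bounds} deduces that $\rho$ is bounded. It then
bounds $v$ without differentiating the pressure, by applying a heat kernel
estimate to $\rho\,\ee^{\xi\cdot v}$.

For the implosion we prescribe the radius $r(m,t)$ of the sphere enclosing
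mass $m$. The momentum equation then defines a pressure field. If the
density and this field both increase along every particle path, we can
regard the second as an increasing function of the first, with $S$
labelling the particle. The problem is thus to find a singular motion with
positive and increasing pressure. We start from incompressible layers of
different densities collapsing around a cavity. The pressure in the cavity
is a Beta integral, \eqref{eq:beta}, which is positive precisely when the
energy of the collapsing region tends to zero. Section~\ref{sec:implosion}
fills the cavity, joins the flow to a regular solution and defines the
pressure law. The theorems are deduced in Section~\ref{sec:proof}, and
Appendix~\ref{app:local} contains the local theory.

\subsection*{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and integrals without
a domain are over $\R^3$. For an integer $k$ we put $C^k=W^{k,\infty}$.
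For other $s>0$, $C^s$ is the H\"older space of bounded functions. We write
$A\asymp B$ when $A/B$ lies between two positive constants. The heat kernel
is $G_t$. We fix a smooth nonincreasing function $\chi$ on $[0,\infty)$,
equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
$\chi_R(x)=\chi(|x|/R)$. A \emph{rigid field} is a map $x\mapsto U+Ax$
with $U\in\R^3$ and $A^T=-A$.

\section{Effective equations and local solutions}\label{sec:prelim}

The change from $u$ to $v$ does not involve the pressure, so the
computation of \cite[Lemma 2.1]{HZ} applies to \eqref{eq:model}. Put
$\Lop=\partial_t-\Delta+(v-2g)\cdot D$. By the continuity equation, every
smooth function $y$ satisfies
\begin{equation}\label{eq:L}
 \rho\Lop y=\rho(y_t+u\cdot Dy)-\Div(\rho Dy)
 =(\partial_t-\Delta)(\rho y)+\Div(\rho yv).
\end{equation}

\begin{lemma}\label{lem:effective}
For smooth positive density, the continuity equation and \eqref{eq:mom}
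are equivalent to
\begin{equation}\label{eq:effective}
 (\partial_t-\Delta)\rho=-\Div(\rho v),\qquad \rho\Lop v=-Dp-\rho E .
\end{equation}
With $\theta=p/\rho$, these equations can be written as
\begin{align}
 (\partial_t-\Delta)\phi&=\Div g_0+|g|^2-v\cdot g-\Div v,\label{eq:phi}\\
 (\partial_t-\Delta)v&=-(v-2g)\cdot Dv-D\theta-\theta g-E.\label{eq:v}
\end{align}
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:effective} is the continuity equation,
since $\rho v=\rho u+D\rho$. Its gradient is
\begin{equation}\label{eq:grad-mass}
 \partial_t(\rho g_i)+\partial_j(\rho u_jg_i)=-\partial_j(\rho\,\partial_iu_j).
\end{equation}
The sum of \eqref{eq:grad-mass} and \eqref{eq:mom} is
$\rho(v_t+u\cdot Dv)=\Div(\rho Dv)-Dp-\rho E$, and this step can be
reversed. Division by $\rho$ gives \eqref{eq:phi} and \eqref{eq:v}.
\end{proof}

The system now consists of two semilinear heat equations and a transport
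equation. We measure its solutions by
\[
 \mathcal X_k(t)=\|\phi(t)\|_{C^{k+1}}+\|v(t)\|_{C^{k+1/2}}+\|S(t)\|_{C^k},
 \qquad k\ge1 .
\]

\begin{proposition}\label{prop:local}
For admissible pressure and data, \eqref{eq:model} has a unique smooth
solution on a maximal interval $[0,T)$. If $T<\infty$, then
$\sup_{t<T}\mathcal X_1(t)=\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:local}.

\section{Energy estimates and the critical density integral}\label{sec:energy}

In Sections~\ref{sec:energy}--\ref{sec:bounds} we assume \eqref{eq:cubic}
and fix a smooth solution on $[0,T)$ with $T<\infty$. Constants may depend
on $T$, $q$, $p$ and the data. We write $f=\sqrt\rho$. Admissibility and
\eqref{eq:cubic} give
\begin{equation}\label{eq:p-bounds}
 -C\rho\le p\le C(\rho+\rho^3).
\end{equation}
On compact time intervals, all integrands and fluxes in the identities
below are bounded by a multiple of $\rho_0\in L^1$. This justifies the
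integrations by parts, and shows that $M=\int\rho$ is constant.

\subsection{The physical energy}

The physical energy is not affected by the entropy, because $S$ is
constant along particle paths. It also bounds the field, for either sign
of $q$.

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
 \sup_{t<T}\left(\int\rho\bigl(|u|^2+|g|^2\bigr)+\|\rho\|_3+\|E\|_\infty\right)
 +\int_0^T\!\!\int\rho|\dsym u|^2\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq:grad-mass} with $g_i$ gives the Fisher identity
\begin{equation}\label{eq:fisher}
 \frac d{dt}\frac12\int\rho|g|^2=\int\rho\,Dg:Du .
\end{equation}
Write $p=p^\flat+p^\sharp$ with $p^\flat=\chi(\rho/\rho_*)p$. Then
$|p^\flat|\le C\rho$ and $p^\sharp\ge0$. The function
$H=\rho\int_0^\rho p^\sharp(z,S)z^{-2}\,dz$ is nonnegative, and
\eqref{eq:transport} gives $H_t+\Div(Hu)=-p^\sharp\Div u$. By the symmetry
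of the Newtonian kernel, $\frac d{dt}\frac12\int\rho V=\int\rho u\cdot E$.
Testing \eqref{eq:mom} with $u$ therefore yields
\[
 \frac d{dt}\int\Bigl(\tfrac12\rho\bigl(|u|^2+|g|^2+V\bigr)+H\Bigr)
 +2\int\rho|\dsym u|^2=\int p^\flat\Div u\le CM+\int\rho|\dsym u|^2 .
\]
Hardy's inequality gives
$\int\rho(y)|x-y|^{-2}\,dy\le4\|Df\|_2^2=\int\rho|g|^2$ for every $x$.
Hence
\[
 \|E\|_\infty\le C\int\rho|g|^2,\qquad
 \|V\|_\infty\le C\Bigl(M\int\rho|g|^2\Bigr)^{1/2}.
\]
The second bound gives $|\int\rho V|\le\frac12\int\rho|g|^2+C$. We obtain
\eqref{eq:energy} by integrating in time and using
$\|\rho\|_3=\|f\|_6^2\le C\|Df\|_2^2$.
\end{proof}

\subsection{The critical density integral}

The full dissipation
\[
 \mathcal D(t)=\int\rho\bigl(|Du|^2+|Dg|^2\bigr)
\]
controls the supremum of the density, as in \cite[Proposition 3.3]{HZ}.

\begin{lemma}\label{lem:hessian}
At each time, $\|D^2f\|_2^2+\|\rho\|_\infty^2\le C\mathcal D$.
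\end{lemma}

\begin{proof}
Integration by parts gives
$\int\rho|g|^4=-\int\rho\Div(|g|^2g)\le C\int\rho|g|^2|Dg|$. Thus
$\int\rho|g|^4\le C\mathcal D$. Since
$D^2f=\frac12fDg+\frac14fg\otimes g$, we get $\|D^2f\|_2^2\le C\mathcal D$.
The second bound follows from Agmon's inequality
$\|f\|_\infty^2\le C\|Df\|_2\|D^2f\|_2$ and \eqref{eq:energy}.
\end{proof}

The pressure work in the balance for $v$ has no sign, and we have to treat
it as an error. It can be absorbed when there is little density above some
level $K$, in the sense of
\[
 \mathcal Y_K(t)=\int(\rho(t)-K)_+^3 .
\]

\begin{proposition}\label{prop:conditional}
There is $\varepsilon_0>0$ with the following property. If $K\ge1$ and
$\mathcal Y_K\le\varepsilon_0$ on a compact interval $J\subset[0,T)$, then
\begin{equation}\label{eq:conditional}
 \int_J\bigl(\mathcal D+\|D^2f\|_2^2+\|\rho\|_\infty^2\bigr)\,dt
 \le C\bigl(1+K^2|J|\bigr),
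\end{equation}
with $C$ independent of $K$ and $J$.
\end{proposition}

\begin{proof}
Test the second equation in \eqref{eq:effective} with $v$. By
\eqref{eq:p-bounds} and \eqref{eq:energy},
\[
 \frac d{dt}\frac12\int\rho|v|^2+\int\rho|Dv|^2
 =\int p\Div v-\int\rho v\cdot E
 \le\frac12\int\rho|Dv|^2+C+C\int\rho^5 .
\]
By \eqref{eq:fisher},
$\int\rho|Dv|^2=\mathcal D+\frac d{dt}\int\rho|g|^2$. The endpoint terms
are bounded by \eqref{eq:energy}, so
$\int_J\mathcal D\le C+C\int_J\int\rho^5$. Where $\rho\ge2K$ we have
$\rho\le2(\rho-K)$. Consequently
\[
 \int\rho^5\le4K^2\|\rho\|_3^3+8\|\rho\|_\infty^2\,\mathcal Y_K
 \le CK^2+C\varepsilon_0\mathcal D .
\]
For small $\varepsilon_0$ the last term is absorbed, and
Lemma~\ref{lem:hessian} gives \eqref{eq:conditional}.
\end{proof}

\section{Non-concentration of the density}\label{sec:concentration}

We now show that the hypothesis of Proposition~\ref{prop:conditional}
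holds up to time $T$. The rescaled limits that arise may contain vacuum.
We therefore work with truncations in the density, as is done for weak
solutions in \cite{LVV}. For integers $j\ge1$ put
\[
 \psi_j(\rho)=1-\chi(2j\rho).
\]
This function vanishes for $\rho\le1/(2j)$ and equals $1$ for $\rho\ge1/j$.

\subsection{A rigidity lemma}

For an open set $\Omega$, let $\mathcal W(\Omega)$ be the space of $H^1$
vector fields with compact support in $\Omega$ that are orthogonal in $L^2$
to all rigid fields. If the velocity is rigid, testing the momentum
equation with $w/\rho$ for $w\in\mathcal W(\Omega)$ removes the time
derivative. The next lemma shows that the remaining identity has no
nontrivial solution of finite energy.

\begin{lemma}\label{lem:rigidity}
Let $0\le f\in L^6\cap H^2_{\rm loc}$, $Df\in L^2$ and $\rho=f^2$. Let the
matrix field $\TT\in L^2_{\rm loc}$ and the function $0\le p_\infty\in L^1$
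satisfy
\begin{equation}\label{eq:stress}
 f\TT=D^2\rho-4Df\otimes Df-p_\infty I .
\end{equation}
Suppose that for each component $\Omega$ of the open set $\{f>0\}$ there
is a rigid field $u$ with
\begin{equation}\label{eq:static}
 \int u\otimes u:Dw=\int f\TT:D(w/\rho)\qquad
 \text{for all }w\in\mathcal W(\Omega).
\end{equation}
Then $f=0$.
\end{lemma}

\begin{proof}
Suppose that there is a component $\Omega$, and take $R$ so large that
$\Omega$ meets $B_R(0)$. The function
$\zeta=\mathbf1_\Omega\psi_j(\rho)\chi_R$ is continuous, belongs to $H^1$
and has compact support in $\Omega$. It is nonzero for large $j$. Let $X$
be the barycenter of $\rho\zeta$, so that $|X|\le2R$. The field
$w=\rho\zeta\,(x-X)$ is orthogonal to constants, and it is pointwise
orthogonal to rotations about $X$. Thus $w\in\mathcal W(\Omega)$. Write
$u=U+A(x-X)$. Since $\Div u=0$ and $u\cdot Du=AU+A^2(x-X)$,
\eqref{eq:static} gives
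\begin{equation}\label{eq:virial}
 \int f\TT:D\bigl(\zeta\,(x-X)\bigr)=-\int(u\cdot Du)\cdot w
 =\int\rho\zeta\,|A(x-X)|^2\ge0 .
\end{equation}

We first let $j\to\infty$. By dominated convergence,
\begin{equation}\label{eq:cutoff}
 f\,|D(\psi_j(\rho))|\le C|Df|\,\mathbf1_{\{0<\rho\le1/j\}}\longrightarrow0
 \quad\text{in }L^2 .
\end{equation}
The barycenters converge to a point $X_R$ with $|X_R|\le2R$. With
$\Phi=\chi_R\,(x-X_R)$, \eqref{eq:virial} and \eqref{eq:cutoff} give
$\int_\Omega f\TT:D\Phi\ge0$. Inserting $\psi_j(\rho)$, integrating by
parts and using $D\rho=2fDf$ and \eqref{eq:cutoff}, we also find
\[
 \int_\Omega D^2\rho:D\Phi=-\int_\Omega D\rho\cdot D\Div\Phi .
\]
Here $|D\Div\Phi|\le C/R$, and this function is supported in
$R\le|x|\le2R$. By H\"older's inequality the last integral is at most
$C\|f\|_6\|Df\|_{L^2(|x|\ge R)}$ in modulus. Thus \eqref{eq:stress} yields
\[
 \int_\Omega\bigl(4Df\otimes Df+p_\infty I\bigr):D\Phi
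 \le C\|f\|_6\|Df\|_{L^2(|x|\ge R)} .
\]
The matrix $D\Phi$ is bounded uniformly in $R$ and equals $I$ on $B_R(0)$.
Letting $R\to\infty$ gives $\int_\Omega(4|Df|^2+3p_\infty)\le0$. Hence $f$
is a positive constant on $\Omega$. Since $f$ is continuous and vanishes
on $\partial\Omega$, we must have $\Omega=\R^3$. This contradicts
$f\in L^6$.
\end{proof}

\subsection{Limits of rescaled solutions}

To reach the setting of Lemma~\ref{lem:rigidity}, we rescale at the first
time when $\mathcal Y_K$ equals $\varepsilon_0$. Before that time
Proposition~\ref{prop:conditional} provides compactness.

\begin{proposition}\label{prop:concentration}
There is $K\ge1$ such that $\mathcal Y_K(t)\le\varepsilon_0$ for all $t<T$.
Consequently
\begin{equation}\label{eq:critical}
 \int_0^T\|\rho(t)\|_\infty^2\,dt<\infty .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion implies the second by \eqref{eq:conditional}. Suppose
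that it fails. For each integer $n>\|\rho_0\|_\infty$ let $t_n<T$ be the
first time at which $\mathcal Y_n=\varepsilon_0$. The density is bounded
on compact subintervals of $[0,T)$, so $t_n\to T$. For large $n$ and
$t\in J=[-1,0]$ define
\[
 (\rho_n,u_n,p_n,E_n)(t,x)
 =\bigl(n^{-1}\rho,\ n^{-1}u,\ n^{-3}p,\ n^{-3}E\bigr)(t_n+n^{-2}t,\ x_n+n^{-1}x),
\]
where $x_n$ will be chosen below. Put $f_n=\sqrt{\rho_n}$,
$g_n=D\log\rho_n$ and
\[
 \TT_n=2f_n\dsym u_n+f_nDg_n-(p_n/f_n)I .
\]
These fields satisfy the continuity equation and
\begin{equation}\label{eq:scaled-mom}
 \rho_n(\partial_tu_n+u_n\cdot Du_n)=\Div(f_n\TT_n)-\rho_nE_n .
\end{equation}
By \eqref{eq:energy}, and by \eqref{eq:conditional} on $[t_n-n^{-2},t_n]$
with $K=n$,
\begin{equation}\label{eq:scaled-bounds}
 \begin{aligned}
 &\sup_J\bigl(\|f_nu_n\|_2+\|Df_n\|_2+\|f_n\|_6\bigr)\le C,\\
 &\int_J\Bigl(\|f_nDu_n\|_2^2+\|f_nDg_n\|_2^2+\|D^2f_n\|_2^2+\|\rho_n\|_5^5\Bigr)\,dt\le C .
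 \end{aligned}
\end{equation}
For the last term we used $\int\rho_n^5\le\|\rho_n\|_\infty^2\|\rho_n\|_3^3$.
Moreover $E_n\to0$ uniformly, and
$-Cn^{-2}\rho_n\le p_n\le C(n^{-2}\rho_n+\rho_n^3)$. In particular $\TT_n$
is bounded in $L^2(J;L^2_{\rm loc})$. Since the dissipation in
\eqref{eq:energy} is integrable,
\begin{equation}\label{eq:no-strain}
 \int_J\int\rho_n|\dsym u_n|^2
 =\int_{t_n-n^{-2}}^{t_n}\int\rho|\dsym u|^2\longrightarrow0 .
\end{equation}

\smallskip
\noindent\emph{Choice of the centers.}
The integral $\int(\rho_n-1)_+^3$ equals $\varepsilon_0$ at $t=0$. By the
continuity equation its derivative is at most $3\int\rho_n^3|\Div u_n|$ in
modulus. The integral of this bound over $J$ tends to zero, by
\eqref{eq:scaled-bounds} and \eqref{eq:no-strain}. For large $n$ we
therefore have $\|\rho_n(t)\|_\infty>1$ for all $t\in J$. Choose $s_n\in J$
with $\|D^2f_n(s_n)\|_2\le C$, and then choose $x_n$ so that
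$f_n(s_n,0)\ge1$. The Sobolev and Morrey inequalities bound the
$1/2$-H\"older seminorm of $f_n(s_n)$. Hence $\int\chi_1\rho_n(s_n)\ge c>0$.
The function $t\mapsto\int\chi_1\rho_n$ is uniformly Lipschitz, because
$\|\rho_nu_n\|_{3/2}\le C$. It follows that
\begin{equation}\label{eq:nontrivial}
 \int_J\int\chi_1\rho_n\ge c'>0 .
\end{equation}

\smallskip
\noindent\emph{Compactness.}
We have $D\rho_n=2f_nDf_n$ and
$|D(\rho_nu_n)|\le f_n|f_nDu_n|+2|f_nu_n||Df_n|$. Since $Df_n$ is bounded
in $L^2(J;L^6)$, both $\rho_n$ and $\rho_nu_n$ are bounded in
$L^2(J;W^{1,3/2}_{\rm loc})$. By the equations, their time derivatives are
bounded in $L^2(J;H^{-3}_{\rm loc})$. The Aubin--Lions lemma gives a
subsequence along which both converge almost everywhere. For the rest of
this proof $\rho=f^2$ and $\rho u$ denote the limits, with $u=0$ where
$\rho=0$.

By \eqref{eq:scaled-bounds} and interpolation, $f_n\to f$ in
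$L^2(J;H^1_{\rm loc})$ and $\rho_n^3\to\rho^3$ in $L^1(J;L^1_{\rm loc})$.
For almost every $t$ we have $f(t)\in L^6\cap H^2_{\rm loc}$ and
$Df(t)\in L^2$. Along a further subsequence,
$\TT_n\rightharpoonup\TT$ locally in $L^2$ and
$p_n\rightharpoonup p_\infty$ locally in $L^{5/3}$, where
$0\le p_\infty\le C\rho^3$. Since
$\rho_nDg_n=D^2\rho_n-4Df_n\otimes Df_n$, \eqref{eq:no-strain} shows that
the limits satisfy \eqref{eq:stress}.

Fix $j$. The fields $\psi_j(\rho_n)u_n$ converge almost everywhere to
$\psi_j(\rho)u$. They are bounded in $L^\infty(J;L^2)$, and their gradients
are bounded by $C_j(|f_nDu_n|+|f_nu_n||Df_n|)$. Thus they are bounded in
$L^2(J;L^3_{\rm loc})$ and, by interpolation, in
$L^{8/3}(J;L^{8/3}_{\rm loc})$. Therefore
\begin{equation}\label{eq:strong-u}
 \psi_j(\rho_n)u_n\longrightarrow\psi_j(\rho)u\quad\text{in }L^2(J;L^2_{\rm loc}).
\end{equation}
In any product containing $\psi_j(\rho_n)$ or its gradient, we may replace
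$u_n$ by $\psi_{2j}(\rho_n)u_n$ and use \eqref{eq:strong-u}. In this way
\eqref{eq:no-strain} shows that $\dsym(\psi_j(\rho)u)$ is the symmetric part
of $u\otimes D(\psi_j(\rho))$. For almost every $t$, then, $\dsym u(t)=0$ in
the open set $\{\rho(t)>1/j\}$ for every $j$. Hence $u(t)$ is rigid on each
component of $\{\rho(t)>0\}$.

\smallskip
\noindent\emph{The limit equation.}
With $\psi=\psi_j(\rho_n)$, equation \eqref{eq:scaled-mom} gives
\[
 \partial_t(\psi u_n)+\Div(\psi u_n\otimes u_n)
 =\frac\psi{\rho_n}\Div(f_n\TT_n)
 +\bigl(\psi-\rho_n\psi_j'(\rho_n)\bigr)u_n\Div u_n-\psi E_n .
\]
The middle term on the right is bounded by $C_j\rho_n|u_n||\Div u_n|$,
which tends to zero in $L^1$. Let $w\in C_c^\infty(\R^3;\R^3)$. The matrix
$f_nD(\psi w/\rho_n)$ is a combination of $Dw$ and $w\otimes Df_n$ whose
coefficients are bounded continuous functions of $f_n$. It therefore
converges strongly in $L^2$. We obtain, in distributions on $J$,
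\begin{equation}\label{eq:limit-mom}
 \frac d{dt}\int\psi_j(\rho)u\cdot w
 =\int\psi_j(\rho)\,u\otimes u:Dw-\int f\TT:D\bigl(\psi_j(\rho)w/\rho\bigr).
\end{equation}
The right-hand side belongs to $L^1(J)$.

\smallskip
\noindent\emph{Removal of the time derivative.}
Let $\mathcal O$ be a connected finite union of balls with rational centers
and radii. Let $J_{\mathcal O,j}$ be the set of times at which
$\rho(t)>1/j$ on $\overline{\mathcal O}$. Take a smooth
$w\in\mathcal W(\mathcal O)$. The function $F(t)=\int\psi_j(\rho)u\cdot w$
belongs to $W^{1,1}(J)$ by \eqref{eq:limit-mom}. It vanishes almost
everywhere on $J_{\mathcal O,j}$, since $u(t)$ is then rigid on
$\mathcal O$. The derivative of a Sobolev function vanishes almost
everywhere on each level set. Hence $F'=0$, which is the identity in
\eqref{eq:static} for this $w$, at almost every $t\in J_{\mathcal O,j}$.

Smooth fields are dense in $\mathcal W(\mathcal O)$ for the $H^1$ norm: one
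mollifies and then subtracts a small combination of six fixed test fields.
At a fixed time in $J_{\mathcal O,j}$, both sides of \eqref{eq:static} are
continuous in this norm, because $D(1/\rho)\in L^6(\mathcal O)$. There are
countably many pairs $(\mathcal O,j)$, and for each we use a countable dense
set of smooth $w$. Finally, each compact subset of a component $\Omega$ lies
in some $\mathcal O$ with $\overline{\mathcal O}\subset\Omega$. It follows
that, for almost every $t$, \eqref{eq:static} holds on every component.
Lemma~\ref{lem:rigidity} gives $\rho=0$, which contradicts
\eqref{eq:nontrivial}.
\end{proof}

\section{Bounds for the density, the effective velocity and the entropy}\label{sec:bounds}

\subsection{The upper bound for the density}

For cubic pressure, the fourth moment of $v$ and the fifth moment of $\rho$
have the same source term \cite{HZ2}. Only the size of $p$ enters their
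estimate.

\begin{lemma}\label{lem:bounded}
The density is bounded on $[0,T)\times\R^3$.
\end{lemma}

\begin{proof}
Test the equations in \eqref{eq:effective} with $5\rho^4$ and $|v|^2v$,
respectively. This gives
\begin{gather*}
 \frac d{dt}\int\rho^5=20\int\rho^5\bigl(v\cdot g-|g|^2\bigr)\le5\int\rho^5|v|^2,\\
 \frac d{dt}\frac14\int\rho|v|^4+\int\rho|v|^2|Dv|^2
 \le C\int|p||v|^2|Dv|+\|E\|_\infty\int\rho|v|^3 .
\end{gather*}
Put $\mathcal N=1+\int(\rho^5+\rho|v|^4)$. Then
$\int\rho^5|v|^2\le\|\rho\|_\infty^2\int\rho^3|v|^2\le\|\rho\|_\infty^2\mathcal N$.
Young's inequality and $p^2/\rho\le C(\rho+\rho^5)$ give
$\mathcal N'\le C(1+\|\rho\|_\infty^2)\mathcal N$. By \eqref{eq:critical},
$\mathcal N$ is bounded. Since $\|DG_t\|_{4/3}=Ct^{-7/8}$, Duhamel's formula
yields
\[
 \|\rho(t)\|_\infty\le\|\rho_0\|_\infty+C\int_0^t(t-s)^{-7/8}\|\rho v\|_4\,ds
 \le C+C\sup_{s\le t}\|\rho(s)\|_\infty^{3/4},
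\]
and the assertion follows.
\end{proof}

By admissibility, $\theta=p/\rho$ is now bounded on $[0,T)\times\R^3$.

\subsection{The effective velocity and the relative density}

The pointwise comparison used for $v$ in \cite{HZ} needs $Dp$ to be a
multiple of $D\rho$, and at this stage we have no bound on $DS$. We use
exponential moments of $v$ instead. They play the role of the high weighted
moments in \cite{HMZ,HZ2}, but can be estimated pointwise relative to
$\rho_0$ by the following lemma.

\begin{lemma}\label{lem:drift}
Let $Z\ge0$ with $Z/\rho_0\in C_b^\infty([t_0,t_1]\times\R^3)$, and let
$\Upsilon\in C_b^\infty$. Suppose that, for some $B\ge1$,
\[
 (\partial_t-\Delta)Z+\Div(\Upsilon Z)\le B^2Z,\qquad|\Upsilon|\le B .
\]
Then $\|Z(t)/\rho_0\|_\infty\le C\ee^{CB^2(t-t_0)}\|Z(t_0)/\rho_0\|_\infty$,
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
After multiplying $Z$ by $\ee^{-B^2(t-t_0)}$ we may replace the right-hand
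side by zero. For $0<s\le1$ we have $\int G_s\ee^{L|y|}\,dy\le C$ and
$\int|DG_s|\ee^{L|y|}\,dy\le Cs^{-1/2}$. By Duhamel's formula and
\eqref{eq:weight}, the function $z(t)=\|Z(t)/\rho_0\|_\infty$ satisfies
\[
 z(t+s)\le Cz(t)+CB\sqrt s\,\sup_{[t,t+s]}z .
\]
On intervals of length $cB^{-2}$ the last term can be absorbed, so $z$
grows by at most a fixed factor. Iteration proves the lemma.
\end{proof}

We choose the exponent in $\rho\,\ee^{\xi\cdot v}$ of the same size as the
unknown supremum of $v$. All losses are then quadratic in that supremum and
proportional to the length of the time interval.

\begin{proposition}\label{prop:velocity}
The functions $v$ and $\phi$ are bounded on $[0,T)\times\R^3$.
\end{proposition}

\begin{proof}
Let $0\le t_0<t_1<T$ and $B=1+\sup_{[t_0,t_1]}\|v\|_\infty$. In this proof
constants do not depend on $t_0$ or $t_1$. Take $\xi\in\R^3$ with $|\xi|=B$
and put $Z=\rho\,\ee^{\xi\cdot v}$. By \eqref{eq:L} and \eqref{eq:effective},
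\[
 (\partial_t-\Delta)Z+\Div(Zv)
 =-\ee^{\xi\cdot v}\,\xi\cdot Dp-Z\,\xi\cdot E-Z|D(\xi\cdot v)|^2 .
\]
The first term on the right equals
$-\Div(Z\theta\xi)+Z\theta\,\xi\cdot D(\xi\cdot v)$. Hence
\[
 (\partial_t-\Delta)Z+\Div\bigl(Z(v+\theta\xi)\bigr)
 \le\bigl(\tfrac14\theta^2B^2+B|E|\bigr)Z .
\]
Since $\theta$ and $E$ are bounded, Lemma~\ref{lem:drift} applies with $CB$
in place of $B$. Taking logarithms gives, on $[t_0,t_1]\times\R^3$,
\begin{equation}\label{eq:upper}
 \phi+\xi\cdot v\le\|\phi(t_0)\|_\infty+B\|v(t_0)\|_\infty+C+CB^2(T-t_0).
\end{equation}
In \eqref{eq:phi} we have $|g|^2-v\cdot g\ge-B^2/4$. The term $\Div v$
contributes at most $CB\sqrt{T-t_0}$ to Duhamel's formula. Therefore
\begin{equation}\label{eq:lower}
 \phi\ge-\|\phi(t_0)\|_\infty-C-CB^2(T-t_0).
\end{equation}
Subtract \eqref{eq:lower} from \eqref{eq:upper} and take the supremum over
$\xi$, $t$ and $x$. We obtain
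\[
 B(B-1)\le2\|\phi(t_0)\|_\infty+B\|v(t_0)\|_\infty+C+C_1B^2(T-t_0).
\]
Fix $t_0$ with $C_1(T-t_0)\le1/2$. Then $B$ is bounded independently of
$t_1$, and \eqref{eq:upper} and \eqref{eq:lower} bound $\phi$.
\end{proof}

\subsection{Regularity of the entropy}

A bounded pressure makes $u$ only log-Lipschitz. This is enough to keep $S$
H\"older continuous, which in turn improves $u$. We use the following facts
about the spaces $\Zy^s=B^s_{\infty,\infty}$; see \cite[Chapters 2 and 3]{BCD}.
One has $L^\infty\subset\Zy^0$. For $s>0$ the space $\Zy^s$ is an algebra,
and it equals $C^s$ if $s$ is not an integer. Functions in $\Zy^1$ are
log-Lipschitz. Finally,
\begin{equation}\label{eq:schauder}
 \sup_{t<T}\|y\|_{\Zy^s}\le C_{s,T}\Bigl(\|y(0)\|_{\Zy^s}
 +\sup_{t<T}\|(\partial_t-\Delta)y\|_{\Zy^{s-2}}\Bigr).
\end{equation}

\begin{proposition}\label{prop:higher}
We have $\sup_{t<T}\mathcal X_1(t)<\infty$.
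\end{proposition}

\begin{proof}
All bounds in this proof are uniform on $[0,T)$. Put $a=\rho/\rho_0$ and
$b=av$. By Proposition~\ref{prop:velocity}, $a$, $1/a$ and $b$ are bounded.
Dividing \eqref{eq:effective} by $\rho_0$ and using \eqref{eq:L}, we find
\begin{equation}\label{eq:normalized}
 (\partial_t-\Delta)y=\Div(2yg_0-F)+(|g_0|^2-\Div g_0)y-g_0\cdot F+Q
\end{equation}
for $(y,F,Q)=(a,b,0)$ and for
$(y,F,Q)=(b_i,\ b_ib/a+a\theta\mathbf e_i,\ -aE_i)$.

Suppose that $\theta$ is bounded in $C^\eta$ for some $0\le\eta<1$. All
fluxes and sources in \eqref{eq:normalized} are bounded, so
\eqref{eq:schauder} bounds $a$ and $b$ in $\Zy^1$. The flux for $b$ is then
bounded in $C^\eta$, which bounds $b$ in $\Zy^{1+\eta}$. Two applications of
\eqref{eq:schauder} to the equation for $a$ bound it in $\Zy^2$ and then in
$\Zy^{2+\eta}$. Thus $v=b/a$, $g=g_0+Da/a$ and $u$ are bounded in
$\Zy^{1+\eta}$.

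We use this implication three times. With $\eta=0$ it shows that $g$ is
bounded and that $u$ is log-Lipschitz. Two trajectories at a distance
$r\le1$ at time $t$ were therefore at a distance at most $Cr^{\eta_1}$ at
time zero, where $\eta_1=\ee^{-CT}$. Hence $S$ and
$\theta=\Theta(\log\rho,S)$ are bounded in $C^{\eta_1}$. With $\eta=\eta_1$
we find that $u$ is Lipschitz, and so $S$ and $\theta$ are Lipschitz. The
choice $\eta=1/2$ completes the proof.
\end{proof}

\section{Imploding solutions}\label{sec:implosion}

In this section we work under the hypotheses of Theorem~\ref{thm:general}.
Set
\[
 N=d\beta,\qquad k=\gamma\alpha,\qquad\sigma=N-\alpha .
\]
By \eqref{eq:exponents} and the definition of $\beta$,
\begin{equation}\label{eq:relations}
 1<k<N<2,\qquad0<\alpha<k,\qquad k-\alpha=2(1-\beta).
\end{equation}
We describe a radial flow by the radius $r(m,\tau)$, where $\tau=T-t$ and
$m=\int_0^r\rho\,z^{d-1}dz$ is the mass coordinate. Any positive $r$ with
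$r_m>0$ defines a solution of the continuity equation through
\[
 \rho=d/(r^d)_m,\qquad u=-r_\tau\,x/|x| ,
\]
and any function of $m$ is transported by this flow. Equation
\eqref{eq:general} holds with a pressure field $\Pi(m,\tau)$ if and only if
\begin{equation}\label{eq:lagrange}
 \Pi_m=-r^{1-d}r_{\tau\tau}+r_m\mathcal F_1+r_m\mathcal F_2+q\,m\,r^{2-2d}.
\end{equation}
Here $\mathcal F_1$ and $\mathcal F_2$ are the radial components of the
viscous and capillary forces.

\subsection{The profile}

Near the singularity we look for a motion of the form
\begin{equation}\label{eq:ansatz}
 r=y^\beta R(s),\qquad m=y^\sigma,\qquad s=\tau/y .
\end{equation}
To a positive function $R$ on $[0,\infty)$ we associate
\begin{equation}\label{eq:profiles}
 X=R^d,\qquad W=NX-sX',\qquad A=R^{1-d}R'',\qquad
 P(s)=\int_0^1A(sz)z^{k-1}\,dz .
\end{equation}
Then $(r^d)_m=y^\alpha W/\sigma$ and, by \eqref{eq:relations},
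$r^{1-d}r_{\tau\tau}=y^{-k-\sigma}A(s)$. The density and the inertial part
of the pressure are therefore
\begin{equation}\label{eq:selfsimilar}
 \rho=\frac{d\sigma\,y^{-\alpha}}{W(s)},\qquad
 \Pi_0=\int_m^\infty r^{1-d}r_{\tau\tau}\,dm'=\sigma y^{-k}P(s).
\end{equation}
We need both to be positive and to increase with $t$ along each particle
path.

\begin{lemma}\label{lem:profile}
There are $\Lambda>1$ and $R\in C^\infty([0,\infty))$ such that
\[
 R>0,\quad R'>0,\quad W>0,\quad W'>0,\quad P>0,\quad P'<0
 \qquad\text{on }[0,\infty),
\]
and, with positive constants $c_0,c_1,c_2$,
\begin{equation}\label{eq:core}
 R(s)=c_0s^{\alpha/d},\qquad P(s)=s^{-k}\bigl(c_1+c_2s^{-2\sigma/d}\bigr)
 \qquad(s\ge2\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The incompressible collapse.}
Let $X_0=1+s^N$. This gives $r^d=y^N+\tau^N$, a volume-preserving motion
around a cavity of radius $\tau^\beta$. Since
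$A=d^{-1}X^{2/d-3}\bigl(XX''-(1-1/d)X'^2\bigr)$, the corresponding function
$A$ is
\[
 A_0(s)=\beta\,(1+s^N)^{2/d-3}\,s^{N-2}\bigl(N-1-(1-\beta)s^N\bigr).
\]
It changes sign once. As $N<2$, we have $A_0'<0$ wherever $A_0\ge0$.

Put $e_1=(N+k-2)/N$ and $e_2=\sigma/N$. Both numbers are positive, and
$e_1+e_2+1=3-2/d$ by \eqref{eq:relations}. Substitute $z=s^N$ and use the
identity $\mathrm B(e_1+1,e_2)=(e_1/e_2)\mathrm B(e_1,e_2+1)$ for the Beta
function. The following integral converges absolutely, and
\begin{equation}\label{eq:beta}
 \begin{aligned}
 I_0=\int_0^\infty A_0(s)s^{k-1}\,ds
 &=\frac1d\Bigl(N-1-(1-\beta)\frac{N+k-2}\sigma\Bigr)\mathrm B(e_1,e_2+1)\\
 &=\frac{(N-k)(N-\beta)}{d\sigma}\,\mathrm B(e_1,e_2+1)>0 .
 \end{aligned}
\end{equation}
In the last equality we used $\sigma=N-k+2(1-\beta)$.

\smallskip
\noindent\emph{Compression of the layers.}
Let $\Lambda$ be large, $\epsilon=1/\Lambda$ and $X_1(s)=X_0(s+\epsilon)$.
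This function is smooth on $[0,\infty)$. Its associated functions satisfy
\[
 A_1(s)=A_0(s+\epsilon),\qquad
 W_1'=(N-1)X_1'-sX_1''=N(N-1)\epsilon(s+\epsilon)^{N-2}>0 .
\]

\smallskip
\noindent\emph{Filling the cavity.}
For any positive $X$, the logarithmic slope $n=sX'/X$ satisfies
\begin{equation}\label{eq:slope}
 \frac{sW'}X=n(N-n)-sn',\qquad
 \frac{d\,s^2R''}R=sn'-n\Bigl(1-\frac nd\Bigr).
\end{equation}
Let $n_1$ be the slope of $X_1$. For $s\ge\Lambda$ and large $\Lambda$ we
have $\alpha<n_1<N$, $|sn_1'|\le C$ and $A_1<0$, with $C$ independent of
$\Lambda$. By \eqref{eq:slope}, $sn_1'<\Gamma(n_1)$ on this range, where
$\Gamma(n)$ denotes either $n(N-n)$ or $n(1-n/d)$.

Define $X=X_1$ on $[0,\Lambda]$, and continue $X$ with the slope
\[
 n=\chi n_1+(1-\chi)\alpha,\qquad\chi=\chi(s/\Lambda).
\]
Both functions $\Gamma$ are concave and positive at $\alpha$. Since $\chi$
is nonincreasing,
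\[
 sn'\le\chi\,sn_1'<\chi\Gamma(n_1)+(1-\chi)\Gamma(\alpha)\le\Gamma(n)
 \qquad(s\ge\Lambda).
\]
Thus $W'>0$ and $A<0$ on $[\Lambda,\infty)$. It follows that $R'$, $W'$ and
$W$ are positive everywhere, because $n>0$ for $s>0$, $X_1'(0)>0$ and
$W(0)=NX_1(0)>0$. Also $R=c_0s^{\alpha/d}$ for $s\ge2\Lambda$. The function
$A$ has a single zero $s_0>0$, with $A'<0$ on $[0,s_0]$ and $A<0$ beyond it.

\smallskip
\noindent\emph{The pressure.}
Write $P(s)=s^{-k}I(s)$, where $I(s)=\int_0^sA(z)z^{k-1}\,dz$. Since $k>1$,
dominated convergence gives
\[
 I(\Lambda)=\int_\epsilon^{\Lambda+\epsilon}A_0(z)(z-\epsilon)^{k-1}\,dz
 \longrightarrow I_0\qquad(\Lambda\to\infty).
\]
For $s\ge\Lambda$, \eqref{eq:slope} and $R\ge1$ give $|A|\le Cs^{-2}$.
Hence $|I(\infty)-I(\Lambda)|\le C\Lambda^{k-2}$. By \eqref{eq:beta} we can
fix $\Lambda$ so that $c_1=I(\infty)>0$. The function $I$ first increases
from zero and then decreases to $c_1$. Therefore $P>0$, including
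$P(0)=A(0)/k$. On $[0,s_0]$ we have $P'(s)=\int_0^1A'(sz)z^k\,dz<0$. For
$s\ge s_0$ we have $sP'=A-kP<0$. Finally, for $s\ge2\Lambda$ the function
$As^{k-1}$ is a negative multiple of $s^{-1-2\sigma/d}$, which gives
\eqref{eq:core}.
\end{proof}

\subsection{The viscous, capillary and electric forces}

We now fix the motion \eqref{eq:ansatz} given by Lemma~\ref{lem:profile} and
put $\ell=\tau+y$. We call the region $s>2\Lambda$ the \emph{core}. In it
$r^d=c_0^dm\tau^\alpha$, so the density is constant in $x$, the velocity is
linear, and $m^{2/d}$ is a multiple of $|x|^2$. In particular these fields
are smooth at the origin for $\tau>0$. The remaining forces in
\eqref{eq:lagrange} are weaker than the inertia.

\begin{lemma}\label{lem:inner}
For this motion, \eqref{eq:lagrange} has a solution $\Pi^{\rm in}$ such
that, for small $\ell$,
\begin{equation}\label{eq:monotone}
 \rho\asymp\ell^{-\alpha},\qquad-\rho_\tau\asymp\ell^{-\alpha-1},\qquad
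 \Pi^{\rm in}\asymp\ell^{-k},\qquad-\Pi^{\rm in}_\tau\asymp\ell^{-k-1}.
\end{equation}
Both $\rho$ and $\Pi^{\rm in}$ are smooth functions of $(m^{2/d},\tau)$ on
$[0,1]^2\setminus\{(0,0)\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:profile} gives $X\asymp W\asymp(1+s)^\alpha$,
$W'\asymp(1+s)^{\alpha-1}$, $P\asymp(1+s)^{-k}$ and
$-P'\asymp(1+s)^{-k-1}$. By \eqref{eq:selfsimilar}, \eqref{eq:monotone}
holds with $\Pi_0$ in place of $\Pi^{\rm in}$. We also have
\begin{equation}\label{eq:radius}
 r^d\asymp m\,\ell^\alpha,\qquad r_\tau\asymp r/\ell .
\end{equation}

As functions of $(y,\tau)$, the fields $r$, $u$ and $\rho$ are homogeneous of
degrees $\beta$, $\beta-1$ and $-\alpha$. Hence
$r_m\mathcal F_i=y^{-k_i-\sigma}F_i(s)$ for $i=1,2$, where
\[
 k_1=1+\delta\alpha,\qquad k_2=(2\delta-1)\alpha+2\beta=2k_1-k .
\]
By \eqref{eq:exponents}, $0<k_i<k$. The functions $F_i$ are smooth on
$[0,\infty)$. They vanish for $s\ge2\Lambda$, since both forces vanish in the
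core. Put
\[
 \Pi_i=-\int_m^\infty r_m\mathcal F_i\,dm'
 =-\sigma y^{-k_i}\int_0^1F_i(sz)z^{k_i-1}\,dz,\qquad
 \Pi_3=-q\int_m^1m'r^{2-2d}\,dm' .
\]
In the core $\Pi_1$ and $\Pi_2$ are multiples of $\tau^{-k_1}$ and
$\tau^{-k_2}$. Let $k_3=(2-2/d)\alpha$, which is less than $k$ because
$\gamma>d/2$. By \eqref{eq:radius}, $mr^{2-2d}\asymp m^{2/d-1}\ell^{-k_3}$,
and $m^{2/d-1}$ is integrable at zero. It follows that
\[
 |\Pi_i|+\ell\,|\partial_\tau\Pi_i|\le C\ell^{-k_i},\qquad i=1,2,3 .
\]
Thus $\Pi^{\rm in}=\Pi_0+\Pi_1+\Pi_2+\Pi_3$ solves \eqref{eq:lagrange} and
satisfies \eqref{eq:monotone} for small $\ell$. Smoothness is clear for
$m>0$. In the core, \eqref{eq:core} shows that each $\Pi_i$ is an affine
function of $m^{2/d}$ whose coefficients are smooth for $\tau>0$.
\end{proof}

\subsection{Matching with a regular solution}

Away from the singular point and for small $\tau$, the four sign conditions
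in \eqref{eq:monotone} depend only on the first four Taylor coefficients of
$r$ at $\tau=0$. We can prescribe these coefficients freely.

Let $\bar r(m,\tau)$ describe the solution $(\bar\rho,\bar u)$. Choose
$0<m_1<1$ so small that $\bar r<1$ and $\Div\bar u<0$ for $m\le3m_1$ and
small $\tau$.

\begin{lemma}\label{lem:matching}
There are $0<m_0<m_1/2$, $\tau_0>0$ and a smooth solution $(r,\Pi)$ of
\eqref{eq:lagrange} on $(0,3m_1]\times[0,\tau_0]$ with the following
properties. For $m\ge m_1/2$ it equals $(\bar r,\bar\rho^\gamma)$. For
$m\le m_0$, $r$ is given by \eqref{eq:ansatz} and $\Pi-\Pi^{\rm in}$ is a
smooth function of $\tau$ alone. The estimates \eqref{eq:monotone} hold on the
whole domain with $\Pi$ in place of $\Pi^{\rm in}$.
\end{lemma}

\begin{proof}
We use $Y=r^d$ as the unknown, and write $Y^{\rm in}=y^NX(s)$ and
$\bar Y=\bar r^d$. At $\tau=0$ we have $Y^{\rm in}=X(0)y^N$ and
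$Y^{\rm in}_\tau=X'(0)y^{N-1}$. Both functions have positive $m$-derivatives
and tend to zero with $m$. The same is true of $\bar Y$ and $\bar Y_\tau$,
since $\bar Y_{m\tau}=-d\Div\bar u/\bar\rho>0$. For small $m_0$ we can
therefore choose smooth functions $Y_0,Y_1,Q_0,Q_1$ on $(0,3m_1]$ with
\begin{equation}\label{eq:signs}
 Y_0'>0,\qquad Y_1'>0,\qquad Q_0>0,\qquad Q_1<0,
\end{equation}
which agree with the values at $\tau=0$ of
$Y^{\rm in},Y^{\rm in}_\tau,\Pi^{\rm in},\Pi^{\rm in}_\tau$ for $m\le m_0$, and
of $\bar Y,\bar Y_\tau,\bar\rho^\gamma,(\bar\rho^\gamma)_\tau$ for
$m\ge m_1/2$.

Equation \eqref{eq:lagrange} has the form
\begin{equation}\label{eq:jet}
 \Pi_m=-d^{-1}Y^{2/d-2}\,Y_{\tau\tau}+\mathcal G,
\end{equation}
where $\mathcal G$ is a function of $m$, $Y$, $Y_\tau$ and finitely many of
their $m$-derivatives. It is smooth as long as $Y>0$ and $Y_m>0$. Insert
$(Y,Y_\tau,\Pi)=(Y_0,Y_1,Q_0)$ in \eqref{eq:jet} and solve for
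$Y_2=Y_{\tau\tau}$. Then differentiate \eqref{eq:jet} in $\tau$, insert also
$\Pi_\tau=Q_1$, and solve for $Y_3=Y_{\tau\tau\tau}$. The inner and outer
motions satisfy \eqref{eq:jet}. Hence $Y_2$ and $Y_3$ agree with their
derivatives for $m\le m_0$ and $m\ge m_1/2$, respectively.

Take a smooth $\zeta(m)$ equal to $1$ for $m\le m_0$ and to $0$ for
$m\ge m_1/2$. Put $\widetilde Y=\zeta Y^{\rm in}+(1-\zeta)\bar Y$ and
\[
 Y=\widetilde Y+\sum_{i=0}^3\frac{\tau^i}{i!}
 \bigl(Y_i-\partial_\tau^i\widetilde Y|_{\tau=0}\bigr).
\]
Then $Y=Y^{\rm in}$ for $m\le m_0$ and $Y=\bar Y$ for $m\ge m_1/2$. For small
$\tau$ we have $Y>0$ and $Y_m>0$. Define $\Pi$ by integrating \eqref{eq:jet}
from the value $\bar\rho^\gamma$ at $m=m_1$. Then $\Pi=\bar\rho^\gamma$ for
$m\ge m_1/2$. By the choice of $Y_2$ and $Y_3$, $(\Pi,\Pi_\tau)=(Q_0,Q_1)$ at
$\tau=0$. For $m\le m_0$ the difference $\Pi-\Pi^{\rm in}$ is independent of
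$m$, smooth in $\tau$ and of order $\tau^2$. On this range
\eqref{eq:monotone} follows from Lemma~\ref{lem:inner}, if $m_0$ and $\tau_0$
are small. On the compact range $m_0\le m\le3m_1$ it follows from
\eqref{eq:signs} by continuity, after reducing $\tau_0$.
\end{proof}

\subsection{The pressure law}

Let $S$ be a nondecreasing function of $m$, smooth for $m>0$, with
$S=m^{2/d}$ for $m\le m_1$ and $S=1$ for $m\ge2m_1$. Where the flow has been
changed, $S$ identifies the particle and $\rho$ then identifies the time. So
$\Pi$ is a function of $(\rho,S)$, and it remains to extend this function.

\begin{lemma}\label{lem:law}
There is an admissible pressure satisfying \eqref{eq:law} such that
$\Pi=p(\rho,S)$ along the flow of Lemma~\ref{lem:matching}.
\end{lemma}

\begin{proof}
Let $S_1=m_1^{2/d}$. By Lemmas~\ref{lem:inner} and~\ref{lem:matching}, $\rho$
and $\Pi$ are smooth functions of $(S,\tau)$ on
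$[0,S_1]\times[0,\tau_0]\setminus\{(0,0)\}$. We have $\rho_\tau<0$ there, and
$\rho\to\infty$ at the omitted corner. Hence $(S,\tau)\mapsto(\rho,S)$ is a
diffeomorphism onto a relatively closed set
$\Sigma\subset(0,\infty)\times[0,S_1]$. Each section of $\Sigma$ at fixed $S$
is an interval. Its left endpoint $\rho_-(S)=\rho(S,\tau_0)$ is smooth and
positive. On $\Sigma$ we have $\Pi=\hat p(\rho,S)$ for a smooth positive
function $\hat p$, and \eqref{eq:monotone} gives
\[
 \partial_\rho\hat p=\Pi_\tau/\rho_\tau\asymp\ell^{\alpha-k}\asymp\rho^{\gamma-1}.
\]

The function $\rho^{1-\gamma}\partial_\rho\hat p$ extends smoothly to a
neighborhood of each point of $\Sigma$. A partition of unity gives a smooth
extension $\omega\asymp1$ to $(0,\infty)\times[0,S_1]$. Put
\[
 \tilde p(\rho,S)=\hat p(\rho_-(S),S)+\int_{\rho_-(S)}^\rho\omega(z,S)z^{\gamma-1}\,dz .
\]
Then $\tilde p=\hat p$ on $\Sigma$. By compactness there is $0<\eta<1$ such
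that $\tilde p\ge\eta\rho^\gamma$ for $(1-\eta)\rho_-\le\rho\le\rho_-$. Take a
smooth nondecreasing $\psi$ with $\psi=0$ on $(0,1-\eta]$ and $\psi=1$ on
$[1,\infty)$, and set
\[
 p_*=\psi(\rho/\rho_-)\,\tilde p+\bigl(1-\psi(\rho/\rho_-)\bigr)\eta\rho^\gamma .
\]
The term of $\partial_\rho p_*$ containing $\psi'$ is nonnegative and has
compact support. Thus $\partial_\rho p_*\asymp\rho^{\gamma-1}$.

Finally take a smooth $0\le\zeta(S)\le1$, equal to $1$ for
$S\le(m_1/2)^{2/d}$ and supported in $[0,S_1)$. Define
$p=\zeta p_*+(1-\zeta)\rho^\gamma$. Where $\zeta\ne1$ the flow has
$\Pi=\rho^\gamma$, so $p(\rho,S)=\Pi$ along the whole flow. For small $\rho$
we have $p=c(S)\rho^\gamma$ with $c$ smooth and positive, so $p$ is
admissible. Integrating $\partial_\rho p\asymp\rho^{\gamma-1}$ from zero gives
\eqref{eq:law}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
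Let $[0,T)$ be the maximal interval in Proposition~\ref{prop:local}. If
$T<\infty$, the results of Sections~\ref{sec:energy}--\ref{sec:bounds} apply,
and Proposition~\ref{prop:higher} bounds $\mathcal X_1$ on $[0,T)$. This
contradicts Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Existence of the exponents.}
The inequality $\gamma\alpha<d\beta$ is equivalent to
$\alpha<\alpha_*=2d/((d+2)\gamma-d)$, and the two sides are equal at
$\alpha_*$. We have $\gamma\alpha_*<2$ exactly when $\gamma>d/2$. We have
$1+\delta\alpha_*<\gamma\alpha_*$ exactly when $(d-2)\gamma>d(2\delta-1)$.
Under these conditions \eqref{eq:exponents} holds for $\alpha$ slightly below
$\alpha_*$.

\smallskip
\noindent\emph{The solution.}
For $m\le3m_1$ take the flow of Lemma~\ref{lem:matching}, with the entropy
and the pressure of Lemma~\ref{lem:law}. Elsewhere take $(\bar\rho,\bar u,1)$.
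The two definitions agree for $2m_1\le m\le3m_1$. The enclosed mass is
unchanged outside the modified region, and hence so is the field. We obtain a
solution of \eqref{eq:transport} and \eqref{eq:general} for
$0<\tau\le\tau_0$. It is smooth at the origin by the form of the core.

\smallskip
\noindent\emph{The rates.}
Reduce $\tau_0$ so that $\tau_0^\sigma\le m_0$. For $m\le m_0$,
\eqref{eq:radius} gives $r\le C\ell^\beta$, and $r\asymp y^\beta$ when
$y\ge\tau$. Hence $\ell\asymp\tau+r^{1/\beta}$. It also gives
$|u|\le C\tau^{\beta-1}$, with a matching lower bound at $y=\tau$. In the rest
of the unit ball, $\rho$, $1/\rho$ and $u$ are bounded up to time $T$.
Together with \eqref{eq:monotone} this proves \eqref{eq:implosion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
For $d=3$ and $\delta=1$, condition \eqref{eq:rates} gives the first two
inequalities in \eqref{eq:exponents}. It also gives $\beta<1/2$, and hence
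the third. Apply Proposition~\ref{prop:local} with pressure $\rho^\gamma$ to
the admissible data
\[
 \bar\rho_0=(1+|x|^2)^{-2},\qquad\bar u_0=-x\,\ee^{-|x|^2},\qquad\bar S_0=1 .
\]
The solution is radial by uniqueness, and $\Div\bar u(T,0)<0$ for small
$T>0$. Theorem~\ref{thm:general} changes it only in the unit ball. The new
solution is therefore smooth in the sense of Definition~\ref{def:solution}
on $[T-\tau_0,T)$, and its values at $T-\tau_0$ are admissible data. A
translation in time completes the proof.
\end{proof}

\appendix
\section{Local theory for the effective system}\label{app:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We solve \eqref{eq:phi}, \eqref{eq:v} and $S_t+u\cdot DS=0$ for $(\phi,v,S)$,
with
\[
 g=g_0+D\phi,\qquad u=v-g,\qquad\theta=\Theta(\log\rho_0+\phi,S),\qquad
 E=qD(4\pi|x|)^{-1}*(\rho_0\ee^\phi).
\]
By \eqref{eq:data}, $|D^k\rho_0|\le C_k\rho_0\in L^1\cap L^\infty$. Splitting
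the kernel at $|x|=1$ shows that the linear map $\ee^\phi\mapsto E$ is bounded
on each $C^k$. Denote the right-hand sides of \eqref{eq:phi} and \eqref{eq:v}
by $\mathcal R_1$ and $\mathcal R_2$. For $k\ge1$, admissibility of $p$ shows
that
\[
 (\phi,v,S)\longmapsto(\mathcal R_1,\mathcal R_2,u)\in C^{k-1/2}\times C^{k-1}\times C^k
\]
is bounded and Lipschitz on sets where $\mathcal X_k$ is bounded and
$0\le S\le1$. Moreover,
\begin{equation}\label{eq:heat-gain}
 \|G_t*F\|_{C^{s+3/2}}\le Ct^{-3/4}\|F\|_{C^s}\qquad(s\ge0,\ 0<t\le1).
\end{equation}

Fix $k\ge2$. Given a triple on $[0,t_1]$, compute $\mathcal R_1$,
$\mathcal R_2$ and $u$ from it. Then solve the two linear heat equations and
the linear transport equation with the prescribed data. The new entropy takes
values in $[0,1]$. By \eqref{eq:heat-gain} and integration along
characteristics, this map preserves a large ball for the norm
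$\sup_t\mathcal X_k$, if $t_1$ is small in terms of $\mathcal X_k(0)$. The
difference of two new entropies solves a transport equation with source
$-(u-\tilde u)\cdot D\tilde S$. The $C^1$ norm of this source is at most
$C\|u-\tilde u\|_{C^1}\|\tilde S\|_{C^2}$. Hence the map has Lipschitz constant
$Ct_1^{1/4}$ for the norm $\sup_t\mathcal X_1$, in which the ball is closed.
The contraction principle gives a solution. The same difference estimate
gives uniqueness.

Suppose next that $\mathcal X_k$ is bounded on a finite interval, for some
$k\ge1$. The highest derivatives enter the equations linearly, so the product
and chain rules give
\[
 \|\mathcal R_1\|_{C^{k+1/2}}+\|\mathcal R_2\|_{C^k}
 +\|(\partial_t+u\cdot D)D^{k+1}S\|_\infty\le C(1+\mathcal X_{k+1}).
\]
By \eqref{eq:heat-gain}, $1+\mathcal X_{k+1}$ grows by at most a fixed factor
on subintervals of a fixed length. It is therefore bounded as well. By
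induction, all the norms $\mathcal X_k$ stay bounded, and the construction can
be restarted, as long as $\mathcal X_1$ stays bounded. The equations then bound
all time derivatives. Lemma~\ref{lem:effective} converts the result into a
smooth solution of \eqref{eq:model}.
\end{proof}

\end{document}
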